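\documentclass[11pt]{amsart}
\usepackage{fullpage,hyperref,enumitem}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ph}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Quantitative nullhomotopy via cochain potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked how large a nullhomotopy of an $L$-Lipschitz map needs to be. Chambers, Manin and Weinberger showed that thickness $O(L)$ and width $O(L^2)$ suffice when the target is simply connected and has a two-stage minimal model, as spheres and homogeneous spaces do.

We give a short proof of their theorem in its full generality. An arbitrary nullhomotopy determines finitely many cochains, its \emph{potentials}, which are subject to no equations. We make them small, scale them down to zero, and realize the scaled potentials one cube at a time.
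\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebraic topology can often tell us that a map is nullhomotopic without giving any idea of the size of a nullhomotopy. Gromov \cite{Gro} proposed that for simply connected targets this size is polynomial in the Lipschitz constant of the map, and is governed by rational homotopy theory.

There are two sizes to consider. Writing $I=[0,1]$, a homotopy $X\times I\to Y$ has \emph{thickness} $A$ if it is $A$-Lipschitz on every slice $X\times\{t\}$, and \emph{width} $B$ if it is $B$-Lipschitz on every track $\{p\}\times I$. Ferry and Weinberger \cite{FW} obtained linear thickness and bounded width for targets whose homotopy groups are finite in the relevant range. Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} obtained linear thickness and width for targets which are rationally products of Eilenberg--MacLane spaces. We give a new proof of the next case, which is the main theorem of \cite{CMW}.

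\begin{thm}[Chambers--Manin--Weinberger]\label{thm:main}
Let $X$ be a finite simplicial complex of dimension $n$ and $Y$ a simply connected finite simplicial complex. Suppose that the generators of degree at most $n$ of the minimal model of $Y$ split as $V_1\oplus V_2$, where $dV_1=0$ and $dV_2\subset\Q\langle V_1\rangle$. Then for some $C=C(X,Y)$, every nullhomotopic $L$-Lipschitz map $X\to Y$ has a nullhomotopy of thickness $C(L+1)$ and width $C(L+1)^2$.
\end{thm}

We know of two earlier proofs. The one in \cite{CMW} builds a nullhomotopy in a product of Eilenberg--MacLane spaces, lifts it through a fibration by comparing cochains with Whitney forms, and passes to $Y$ by a separate theorem on rational invariance. The second is due to Manin \cite[\S5]{Man} and grew out of an argument of Guth \cite{Guth}. It constructs a controlled homotopy of homomorphisms from the minimal model to differential forms. Manin's shadowing principle, which rests on a quantitative obstruction theory for such homomorphisms, then turns it into a homotopy of maps.

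The proof below works with cochains on $Y$ itself. It needs no differential forms, algebraic homotopies, lifting or change of target. The results it quotes are classical and qualitative, and every estimate is proved here.

\subsection{The role of potentials}
To contract a nullhomotopic map to the circle, one lifts it to $\R$ and multiplies by $t$. We do something similar with a lift to the path space of $Y$, that is, with an uncontrolled nullhomotopy $F$ of the given map $f$.

Take $Y=S^2$. It carries a $2$-cocycle $x$ and a $3$-cochain $y$ with $\delta y=x^2$. Subdivide $X$ at scale $1/L$. Evaluating $x$ and $y$ on the tracks of cells under $F$ gives a $1$-cochain $a$ and a $2$-cochain $b$, the potentials of $F$, and
\[f^*x=\delta a,\qquad f^*y=\delta b+a\,\delta a.\]
It is hard to build a map with prescribed $f^*x$ and $f^*y$, because these must satisfy equations and there are torsion obstructions besides. Potentials present neither difficulty. A map together with a nullhomotopy extends over any new cell, and by adding an element of a homotopy group we can give the potential on that cell any value we like, up to an error of at most $1$.

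We first arrange that $a=O(L)$ and $b=O(L^2)$. We then prescribe the potentials $\ph^2a$ and $\ph^4b$ on a cylinder over $X$, where $\ph$ goes from $0$ to $1$ in $L^2$ steps. The rounding error in the first is compensated by a correction to the second. By the formulas above, the resulting homotopy pulls $x$ and $y$ back to bounded cochains, and so it can be assembled from a fixed finite set of pieces.

Several ingredients are borrowed. The formula for $f^*y$ is a cochain version of Whitehead's formula for the Hopf invariant \cite{Wh}. The powers of $\ph$ come from \cite{CMW}, and Lemma \ref{lem:scale} adapts the treatment of rounding errors there. Lemma \ref{lem:approx} is from \cite{CDMW}, and Lemma \ref{lem:IP} combines two lemmas of that paper, with a shorter proof. Bounding a Lipschitz constant by a finite list of standard pieces is the method of \cite{FW,CDMW,Guth,Man}. Our contribution is to prescribe potentials rather than pullbacks, so that the construction of the homotopy meets no obstructions.

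\subsection{Optimality and related results}
By \cite[\S7]{CMW}, linear thickness sometimes forces quadratic width, and the theorem fails for homotopies between arbitrary maps. For formal targets there are better bounds \cite{BGM}, which become linear for scalable targets such as spheres \cite{BM}. The shadowing principle also applies to deeper minimal models \cite{Man} and to nilpotent targets \cite{Han}. We do not recover these results.

\subsection{Outline of the paper}
Section 2 sets up cubical cochains on $X$ and $Y$. In section 3 we define potentials and make them small, and section 4 contains the computation needed to rescale them. Theorem \ref{thm:main} is proved in section 5.

\section{Preliminaries}

Fix $X$ and $Y$ as in Theorem \ref{thm:main}, and a vertex $*\in Y$. We may assume that $X$ is connected. All piecewise linear metrics on a connected finite complex are bilipschitz equivalent, so the choice among them does not matter. Cochains have rational coefficients and carry the supremum norm. For a cochain $a$, we write $a=O(\ell^j)$ if $\|a\|\le C\ell^j$ with $C$ depending only on $X$ and $Y$.

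\subsection{Cubical cochains and simplicial approximation}
A singular cube $c:I^k\to Y$ is \emph{degenerate} if it is independent of some coordinate. Let $C^*(Y)$ consist of the functions on singular cubes which vanish on degenerate ones. The operations
\begin{align}
\delta u(c)&=\sum_i(-1)^{i-1}\bigl(u(c|_{t_i=1})-u(c|_{t_i=0})\bigr),\label{eq:delta}\\
(uv)(c)&=\sum_{|J|=\deg u}\varepsilon_J\,u(c|_{t_i=0\text{ for }i\notin J})\,v(c|_{t_i=1\text{ for }i\in J})\label{eq:cup}
\end{align}
make it an associative differential graded algebra which computes the ring $H^*(Y;\Q)$; see \cite[Ch.~II]{Se51} and \cite{KM}. Here $J$ is a set of coordinates and $\varepsilon_J$ is the sign of the shuffle $(J,J^c)$.

A \emph{grid complex} $K$ is a finite union of cubes of the unit grid in a Euclidean space, with the path metric. We identify each of its $k$-cubes with $I^k$, keeping the order and direction of the coordinates. For grid complexes, $C^*(K)$ denotes cellular cochains, with the same two operations. Any continuous map $g:K\to Y$ induces a homomorphism of differential graded algebras by $g^*u(\sigma)=u(g|_\sigma)$.

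Realize $X$ in the standard simplex in $\R^N$, where $N$ is its number of vertices. The map $p\mapsto p/\max_ip_i$ is a bilipschitz homeomorphism from $X$ to a union $X_1$ of faces of $[0,1]^N$. For an integer $\ell\geq1$, let $X_\ell$ be the grid complex $\ell\cdot X_1$. We identify maps on $X$ with maps on $X_\ell$.

Call a map $f:X_\ell\to Y$ \emph{simplicial} if it is simplicial on the barycentric subdivision of every cube. Only finitely many singular cubes occur as restrictions of such maps. In particular they are $O(1)$-Lipschitz on $X_\ell$, and $f^*u=O(1)$ for any fixed $u\in C^*(Y)$.

\begin{lem}\label{lem:approx}
Every $L$-Lipschitz map $f:X\to Y$ is homotopic to a simplicial map on $X_\ell$, for some $\ell=O(L+1)$, by a homotopy $X\times I\to Y$ of thickness $O(L+1)$ and width $O(1)$.
\end{lem}
\begin{proof}
The open vertex stars of $Y$ have a positive Lebesgue number. So if $\ell=\lceil C(L+1)\rceil$ with $C$ large, $f$ sends each closed vertex star of the barycentric subdivision of $X_\ell$ into one of them. Thus $f$ has a simplicial approximation. This is $O(\ell)$-Lipschitz on $X$, and the straight-line homotopy to it satisfies the bounds.
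\end{proof}

\subsection{An isoperimetric inequality}

\begin{lem}\label{lem:IP}
For every $a\in C^k(X_\ell)$ there is an integral cocycle $z$ with $\|a-z\|\le C(X)(\ell\|\delta a\|+1)$.
\end{lem}
\begin{proof}
We begin with an interval. Let $R:C^*([0,\ell])\to C^*([0,1])$ restrict $0$-cochains to the endpoints and sum $1$-cochains. In the other direction, let $E$ interpolate $0$-cochains linearly and spread $1$-cochains evenly. These are chain maps and $RE=\id$. For a $1$-cochain $w$, let $Hw(j)$ be the sum of $w-ERw$ over $[0,j]$. Then $Hw$ vanishes at both endpoints, and
\begin{equation}\label{eq:htpy}
\id-ER=\delta H+H\delta.
\end{equation}
The same identity holds on $C^*([0,\ell]^N)=C^*([0,\ell])^{\otimes N}$ for the operators
\[R^{\otimes N},\qquad E^{\otimes N},\qquad\sum_{i=1}^N(ER)^{\otimes(i-1)}\otimes H\otimes\id^{\otimes(N-i)},\]
formed with the usual sign rule, which we again call $R$, $E$ and $H$. All three preserve vanishing on any given face of the whole cube, since this is true for the interval. Hence they descend to cochains on $X_\ell$ and $X_1$. In degree $k$ we have $\|R\|\le\ell^k$, $\|E\|\le\ell^{-k}$ and $\|H\|\le2N\ell$.

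The space $C^k(X_1)$ is finite-dimensional and independent of $\ell$, and the integral cocycles form a full lattice in its subspace of cocycles. So $Ra=z_0+q$, where $z_0$ is an integral cocycle and
\[\|q\|\le C(\|\delta Ra\|+1)\le C(\ell^{k+1}\|\delta a\|+1).\]
By \eqref{eq:htpy},
\[a=(Ez_0+\delta Ha)+(Eq+H\delta a).\]
The second bracket satisfies the required bound. The first is a cocycle, and its class is integral because $REz_0=z_0$ and $R$ induces the subdivision isomorphism on cohomology. It therefore equals $z_1+\delta b$ for an integral cocycle $z_1$ and some cochain $b$. This is within $2k$ of $z=z_1+\delta\lfloor b\rfloor$.
\end{proof}

\subsection{Cochains on the target}
Two singular $k$-cubes $c,c'$ in $Y$ which agree on $\partial I^k$ have a difference element $[c'-c]\in\pi_k(Y)$. For fixed $c$, this identifies the homotopy classes of $c'$ rel boundary with $\pi_k(Y)$. The following lemma is our only use of the minimal model.

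\begin{lem}\label{lem:model}
There is a finite set $U=U_1\sqcup U_2\subset C^*(Y)$, with elements of degrees between $2$ and $n$, which has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Each $x\in U_1$ is a cocycle. For each $y\in U_2$, we can write $\delta y=\sum\kappa\,x_1\cdots x_r$, a linear combination of products of $r\ge2$ elements of $U_1$. Each factor has degree less than $\deg y$.
\item For $1\le k\le n$, let $U^k$ be the set of elements of degree $k$. There is a homomorphism $\lambda:\pi_k(Y)\to\Q^{U^k}$, with finite kernel and with discrete image containing $\Z^{U^k}$, such that
\[\bigl(u(c')-u(c)\bigr)_{u\in U^k}=\lambda[c'-c]\]
whenever the $k$-cubes $c$ and $c'$ agree on $\partial I^k$.
\end{enumerate}
\end{lem}
\begin{proof}
Use mapping cylinders to write the Postnikov tower as $Y\subset Y_n\subset\cdots\subset Y_1$. We recall its standard relation to the minimal model $\Q\langle V\rangle$; see \cite[\S3]{DGMS} or \cite{GM}. There are ring isomorphisms $H^*(\Q\langle V^{\le k}\rangle)\cong H^*(Y_k;\Q)$, compatible as $k$ varies, and
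\[V^k\cong\Hom(\pi_k(Y),\Q)\cong H^{k+1}(Y_{k-1},Y;\Q),\]
the last by the relative Hurewicz theorem. The image of $v\in V^k$ in $H^{k+1}(Y_{k-1};\Q)$ is $\pm[dv]$. If $dv=0$, then the class $[v]$ evaluates on $\pi_k(Y)$ as $\pm v$.

Choose homogeneous bases of $V_1$ and $V_2$. For a basis element $v\in V_1$ of degree $k$, let $x$ be a cocycle on $Y_k$ representing $[v]$. Then $x(c')-x(c)=\pm v[c'-c]$.

For a basis element $v\in V_2$ of degree $k$, minimality implies that $dv$ is a combination of products of at least two basis elements of $V_1$, each of degree less than $k$. Order the factors in each product and substitute the cocycles just chosen. This gives a cocycle $P$ on $Y_{k-1}$ representing $[dv]$. Hence there is a cochain $y$ on $Y_{k-1}$ with
\[\delta y=P+\rho,\]
where $\rho$ is a cocycle which vanishes on $Y$ and represents $\pm v\in H^{k+1}(Y_{k-1},Y;\Q)$. In particular $\delta y=P$ on $Y$.

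Since $\pi_k(Y_{k-1})=0$, there is a homotopy $h:I\times I^k\to Y_{k-1}$ from $c$ to $c'$ rel boundary. Every proper face of $h$ on which the first coordinate is free is degenerate. So $\delta y(h)=y(c')-y(c)$ by \eqref{eq:delta}, and $P(h)=0$ by \eqref{eq:cup}. Therefore
\[y(c')-y(c)=\rho(h)=\pm v[c'-c].\]

Let $U_1$ and $U_2$ consist of the restrictions to $Y$ of the cochains $x$ and $y$. We have proved (a) and the formula in (b), with a map $\lambda$ whose components form a basis of $\Hom(\pi_k(Y),\Q)$. The group $\pi_k(Y)$ is finitely generated \cite{Se51}, so $\lambda$ has finite kernel and its image is a full lattice. After we divide all the cochains by a suitable integer, this lattice contains $\Z^{U^k}$.
\end{proof}

\section{Contractions and their potentials}

\begin{defn}
A \emph{contraction} on a grid complex $K$ is a continuous map $F:I\times K\to Y$ with $F(0,\cdot)=*$. Its \emph{end} is the map $F(1,\cdot)$. Its \emph{potentials} are the cochains
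\[a_u\in C^{\deg u-1}(K),\qquad a_u(\sigma)=u(F|_{I\times\sigma})\qquad(u\in U).\]
\end{defn}

For $y\in U_2$ with $\delta y=\sum\kappa\,x_1\cdots x_r$, put
\[T_y(a)=\sum\kappa\,a_{x_1}\,\delta a_{x_2}\cdots\delta a_{x_r}.\]

\begin{lem}\label{lem:pot}
If a contraction has end $f$ and potentials $a_u$, then
\[f^*x=\delta a_x\quad(x\in U_1),\qquad f^*y=\delta a_y+T_y(a)\quad(y\in U_2).\]
\end{lem}
\begin{proof}
Each $u\in U$ vanishes on constant cubes, so \eqref{eq:delta} gives $\delta u(F|_{I\times\sigma})=(f^*u-\delta a_u)(\sigma)$. This proves the first formula. Next, expand $(x_1v)(F|_{I\times\sigma})$ by \eqref{eq:cup}, with $v=x_2\cdots x_r$. In the terms with $1\notin J$, the cochain $x_1$ is evaluated on a constant cube. The other terms add up to $(a_{x_1}f^*v)(\sigma)$. Since $f^*v=\delta a_{x_2}\cdots\delta a_{x_r}$, the second formula follows.
\end{proof}

To make potentials small, we use a theorem of Serre \cite[Ch.~V]{Se53}: if $Z$ is a finite complex and $m$ is odd, then every class in $H^m(Z;\Z)$ has a nonzero multiple which is pulled back from the generator of $H^m(S^m;\Z)$ by a map $Z\to S^m$.

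For $2\le k\le n$, let $W_k$ be a finite $n$-skeleton of $K(\Z,k-1)$ whose $(k-1)$-skeleton is $S^{k-1}=e^0\cup e^{k-1}$. Then the reduced suspension admits a based map
\begin{equation}\label{eq:serre}
\Sigma W_k\to S^k\quad\text{of some degree }M_k\ne0\text{ on }\Sigma S^{k-1}.
\end{equation}
Indeed, for odd $k$ we apply Serre's theorem to $\Sigma W_k$, and for even $k$ we apply it to $W_k$ and suspend.

\begin{prop}\label{prop:small}
Every nullhomotopic simplicial map $f:X_\ell\to Y$ is the end of a contraction with $a_x=O(\ell)$ for $x\in U_1$ and $a_y=O(\ell^2)$ for $y\in U_2$.
\end{prop}
\begin{proof}
Start with any contraction $F$ with end $f$. We correct its potentials one at a time, in order of increasing degree. Suppose we have reached $u\in U^k$. By Lemma \ref{lem:pot} and the bounds in lower degrees, $\delta a_u$ is $O(1)$ if $u\in U_1$ and $O(\ell)$ if $u\in U_2$. Lemma \ref{lem:IP}, applied to $-a_u/M_k$, gives an integral $(k-1)$-cocycle $z$ such that $a_u+M_kz$ is $O(\ell)$ or $O(\ell^2)$, respectively. It remains to add $M_kz$ to $a_u$ without changing $a_{u'}$ for any other $u'$ of degree at most $k$.

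Since $z$ is a cocycle, there is a cellular map $X_\ell\to W_k$ of degree $z(\sigma)$ on each $(k-1)$-cube $\sigma$. Choose $\alpha\in\pi_k(Y)$ such that $\lambda(\alpha)$ is the basis vector indexed by $u$. Using \eqref{eq:serre}, form the composition
\[B:I\times X_\ell\to\Sigma W_k\to S^k\xrightarrow{\alpha}Y.\]
It sends $\partial I\times X_\ell$ and $I\times X_\ell^{(k-2)}$ to $*$, and it represents $M_kz(\sigma)\alpha$ on $I\times\sigma$.

Let $\theta:X_\ell\to[0,1/2]$ be continuous with zero set $X_\ell^{(k-2)}$. Define a new contraction by running through $B(\cdot,p)$ during $[0,\theta(p)]$ and through $F(\cdot,p)$ during $[\theta(p),1]$. It has end $f$, agrees with $F$ on $I\times X_\ell^{(k-2)}$, and differs from $F$ on $I\times\sigma$ by $M_kz(\sigma)\alpha$. By Lemma \ref{lem:model}(b), its potentials are as required.
\end{proof}

\section{Rescaling potentials}

From now on we work with the grid complexes
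\[K=X_\ell\times[0,\ell^2]\quad\text{and}\quad A=X_\ell\times\{0,\ell^2\}.\]
Let $\ph\in C^0(K)$ be given by $\ph(p,t)=t/\ell^2$. Any fixed power of $\ph$ varies by $O(\ell^{-2})$ on each cube. For cochains on $K$, write $b\approx b'$ if $b-b'=\delta e+O(1)$ for some cochain $e$, of any size, which vanishes on $A$. This relation is preserved by right multiplication by a cocycle of size $O(1)$.

\begin{lem}\label{lem:scale}
Fix positive integers $k_1,\dots,k_r$. Let $a_1,\dots,a_r$ be cochains on $K$ with $a_i=O(\ell)$ and $\delta a_i=O(1)$. Let $\hat a_i=\ph^{k_i}a_i+e_i$, where $e_i=O(1)$ and $e_i$ vanishes on $A$. Then $\delta\hat a_i=O(1)$ and
\[\hat a_1\,\delta\hat a_2\cdots\delta\hat a_r\approx\ph^{k_1+\dots+k_r}a_1\,\delta a_2\cdots\delta a_r.\]
\end{lem}
\begin{proof}
By the Leibniz rule,
\[\delta\hat a_i=\ph^{k_i}\delta a_i+\delta e_i+O(\ell^{-1})=O(1).\]
The second claim is clear for $r=1$. For $r>1$, put $b=\ph^{k_1+\dots+k_{r-1}}a_1\,\delta a_2\cdots\delta a_{r-1}$, so that $b=O(\ell)$ and $\delta b=O(1)$. By induction,
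\[\hat a_1\,\delta\hat a_2\cdots\delta\hat a_r\approx b\,\delta\hat a_r=b\,\ph^{k_r}\delta a_r+b\,\delta e_r+O(1).\]
In the first term, $b\,\ph^{k_r}=\ph^{k_r}b+O(\ell^{-1})$, since the two products differ only in the vertex at which $\ph$ is evaluated. The second term is $\pm\bigl(\delta(be_r)-(\delta b)e_r\bigr)\approx0$.
\end{proof}

\section{Proof of the main theorem}

For every $k\ge1$, every piecewise linear map $\partial I^k\to Y$, and every homotopy class rel boundary of its extensions to $I^k$, fix one piecewise linear extension in that class. These exist by relative simplicial approximation. We call them \emph{standard} cubes, and we let $*$ be the only standard $0$-cube.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:approx}, we may assume that the given map is a simplicial map $f:X_\ell\to Y$ with $\ell=O(L+1)$. It is enough to find an $O(1)$-Lipschitz map $g:K\to Y$ equal to $*$ on $X_\ell\times\{0\}$ and to $f$ on $X_\ell\times\{\ell^2\}$. Rescaled to $X\times I$, such a map has thickness $O(\ell)$ and width $O(\ell^2)$.

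Let $F$ be the contraction given by Proposition \ref{prop:small}. Pull its potentials $a_u$ and the cochains $f^*u$ back along the projection $K\to X_\ell$, keeping their names. Thus they vanish on cubes which extend in the time direction, and they still satisfy the formulas of Lemma \ref{lem:pot}.

\subsubsection*{Constructing the homotopy}
We build a contraction $G$ on $K$, with potentials $\hat a_u$, and let $g$ be its end. Let $G$ be constant over $X_\ell\times\{0\}$ and equal to $F$ over $X_\ell\times\{\ell^2\}$. Then $\hat a_u=\ph^ja_u$ on $A$ for every $j\ge1$. We extend $G$ by skeleta. Along the way we choose cochains $\bar a_u$, equal to $\hat a_u$ on $A$, and arrange that
\begin{equation}\label{eq:near}
\|\hat a_u-\bar a_u\|\le1.
\end{equation}

Let $1\le k\le n+2$, and suppose that $G$ is defined over $A\cup K^{(k-2)}$. This determines $\hat a_u$ on all of $K$ when $\deg u<k$, and we assume \eqref{eq:near} for these $u$. For $x\in U_1$ of degree $k$, set
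\[\bar a_x=\ph^ka_x.\]
For $y\in U_2$ of degree $k$, the factors in each term of $\delta y$ have degrees less than $k$ which add up to $k+1$. So Lemma \ref{lem:scale} gives a cochain $e_y$, vanishing on $A$, with
\begin{equation}\label{eq:T}
T_y(\hat a)=\ph^{k+1}T_y(a)+\delta e_y+O(1).
\end{equation}
Set
\[\bar a_y=\ph^{k+1}a_y-e_y.\]

Now let $\sigma$ be a $(k-1)$-cube not contained in $A$. The map $G$ is prescribed on $(\{0\}\times\sigma)\cup(I\times\partial\sigma)$. This is a retract of $I\times\sigma$, so $G$ extends over $I\times\sigma$. By the homotopy extension property, we can make the extension standard on $\{1\}\times\sigma$. If $k\le n$, we then change it in the interior of $I\times\sigma$ by an element of $\pi_k(Y)$. By Lemma \ref{lem:model}(b), this lets us add any integer vector to $(\hat a_u(\sigma))_{u\in U^k}$, so we can satisfy \eqref{eq:near} on $\sigma$. This completes the induction.

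\subsubsection*{Bounding the pullbacks}
For $x\in U_1$, Lemmas \ref{lem:pot} and \ref{lem:scale} give $g^*x=\delta\hat a_x=O(1)$. For $y\in U_2$ of degree $k$, Lemma \ref{lem:pot} together with \eqref{eq:near} and \eqref{eq:T} gives
\begin{align*}
g^*y=\delta\hat a_y+T_y(\hat a)&=\delta(\ph^{k+1}a_y)+\ph^{k+1}T_y(a)+O(1)\\
&=\delta(\ph^{k+1})\,a_y+\ph^{k+1}f^*y+O(1).
\end{align*}
This is $O(1)$, because $\delta(\ph^{k+1})=O(\ell^{-2})$ and $a_y=O(\ell^2)$.

\subsubsection*{Bounding the Lipschitz constant}
We claim that for $k\le n$ the restrictions of $g$ to $k$-cubes belong to a finite list of piecewise linear maps which depends only on $X$ and $Y$. This holds for vertices, and for cubes of $A$, where $g$ is simplicial. On any other $k$-cube $\sigma$ the map $g$ is standard, so it is determined by $g|_{\partial\sigma}$ and its homotopy class rel boundary. By induction on $k$, there are finitely many possibilities for $g|_{\partial\sigma}$. For each of them, Lemma \ref{lem:model}(b) shows that only finitely many homotopy classes are compatible with the bounds on $g^*u(\sigma)$ for $u\in U^k$. This proves the claim.

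It follows that only finitely many maps occur on boundaries of $(n+1)$-cubes. Each of them extends over the cube, as $g$ shows. Fix one piecewise linear extension of each, and use these in place of $g$ on the $(n+1)$-cubes. This does not change $g$ on $A$. Now the restriction of $g$ to every cube comes from a fixed finite list of Lipschitz maps, so $g$ is $O(1)$-Lipschitz.
\end{proof}

\end{document}
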